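\documentclass[11pt, a4paper]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[bookmarks]{hyperref}
\usepackage{indentfirst}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{main}{Main Theorem}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\op}{\operatorname}
\newcommand{\ce}[2]{\operatorname{C}_{#1}(#2)}
\newcommand{\no}[2]{\operatorname{N}_{#1}(#2)}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qre}{\mathbb{Q}_{\mathrm{re}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ee}{(\mathrm{E}_e)}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

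\title{Cut groups and the field generated by the character table of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the degree of the field generated by the character table of a finite group is bounded in terms of the degree of the field generated by the real parts of its entries. In particular, it is bounded by an absolute constant for cut groups, which answers a question of A.~B\"achle.
\end{abstract}

\section{Introduction}

For a finite group $G$, we write $\Q(G)$ for the field generated by the values of the irreducible characters of $G$, and $\Qre(G)$ for the field generated by the real parts of these values. The group $G$ is called a \textit{cut group} if every central unit of $\mathbb{Z}G$ is of the form $\pm g$ with $g \in G$.

By a well-known characterization (see \cite{BCJM}), $G$ is cut if and only if, for every $\chi \in \irr(G)$, the field $\Q(\chi)$ is either $\Q$ or imaginary quadratic. Equivalently, every generator of every cyclic subgroup $\gen{g}$ is conjugate to $g$ or to $g^{-1}$. Thus, the cut groups are the groups with $\Qre(G)=\Q$, and they include the rational groups. Different characters may generate different imaginary quadratic fields, so the definition gives no apparent control over $\Q(G)$. B\"achle asked in \cite[Question~1]{Bachle} whether there is, nevertheless, a constant $c$ such that $\abs{\Q(G):\Q} \leq c$ for all cut groups. We show that the answer is positive, as a special case of a result on arbitrary finite groups.

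\begin{main}
There exists a function $f$ such that, for every finite group $G$,
$$\abs{\Q(G):\Q} \leq f(\abs{\Qre(G):\Q}).$$
Moreover, there is a single number field which contains the character table of every cut group.
\end{main}

The rank $n$ of the group of central units of $\mathbb{Z}G$ is the sum of the numbers $\abs{\Q(\chi) \cap \mathbb{R} : \Q}-1$ over the Galois orbits on $\irr(G)$. Hence $\abs{\Qre(G):\Q} \leq 2^n$, and the theorem also bounds $\abs{\Q(G):\Q}$ in terms of this rank.

B\"achle's question was known to have a positive answer for solvable groups, by a theorem of Tent \cite{Tent}, and for almost simple and quasisimple groups (see \cite{Bachle, BCJM, Trefethen}). The closest earlier result is due to Moret\'o \cite{Moreto}, who bounded $\abs{\Q(G):\Q}$, for a cut group $G$, in terms of the largest alternating composition factor of $G$. These factors are the real difficulty. All of them occur, since the symmetric groups are rational. On the other hand, every irreducible character of $A_n$ generates a field of degree at most $2$, while $\abs{\Q(A_n):\Q}$ is unbounded \cite{RT}. So a proof has to distinguish real quadratic fields from imaginary ones.

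Our approach comes from a lemma of Grittini \cite[Lemma~2.4]{Grittini}, which extends \cite[Lemma~6.2]{NT} to non-solvable groups. There, a character is built along a normal series by means of canonical extensions, so that the Galois action can be followed at each step, and a non-abelian factor is harmless if the prime $p$ under consideration does not divide the order of its Schur multiplier. We follow every irreducible character in this way, in order to prove that a large prime $p$ does not ramify in $\Q(G)$. This requires two additions. First, the hypothesis on Schur multipliers is made in \cite{Grittini} for all the intermediate subgroups, and it fails inside large alternating groups. We replace it with a structural property, which we call tameness, that passes to inertia groups. Second, the alternating factors bring irrationalities of their own. We show that these have no effect on $G$, by permuting the partitions which label their characters.

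The proof depends on the classification of finite simple groups, and we make no attempt to find a good function $f$. We also take the opportunity to settle \cite[Question~3]{Bachle}, which asks whether $\op{O}_p(G)$ has exponent dividing $p$ when $G$ is a solvable cut group and $p \in \{5,7\}$. A short example, which we have not seen recorded, shows that this fails for both primes.

\section{Results}

We start with the example, which is independent of the rest of the paper. All actions are on the right.

\begin{proposition}
Let $p \in \{5,7\}$ and let $G$ be the normalizer of a Sylow $p$-subgroup of $S_{p^2}$. Then $G$ is a solvable cut group and $\op{O}_p(G)$ has exponent $p^2$.
\end{proposition}

\begin{proof}
We have $G = P \rtimes T$, where $P = C_p \wr C_p$ has exponent $p^2$ and $T = \F_p^\times \times \F_p^\times$. The element $(a,b) \in T$ raises the top group of $P$ to the power $b$, and it acts on the base group $V$ as the scalar $a$ times a permutation of the coordinates which depends only on $b$. Every element of $G$ is conjugate to some $hx$, with $h=(a,b) \in T$ and $x \in \ce{P}{h}$. Let $m$ be coprime to $\abs{G}$. Since $h^m=h^{\pm 1}$, it is enough to show that $x$ is conjugate to $x^m$ in $\ce{G}{h}$ for every such $m$. If $x \in V$, we conjugate by $(m,1)$. If $x \notin V$, then $b=1$. In this case, if $a \neq 1$, then $x$ lies in the top group and we conjugate by $(1,m)$. If $a=1$, then $h=1$, the $P$-class of $x$ is $xP'$, and $(m,m)$ raises $P/P'$ to the power $m$.
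\end{proof}

From now on, $p \geq 11$ is a prime. For $n \geq 8$, we write $\tilde{A}_n$ for the double cover of $A_n$. It is the universal central extension of $A_n$, so it is perfect and has trivial Schur multiplier.

A \textit{frame} is a direct product $L=L_1 \times \dots \times L_k$ of copies of $\tilde{A}_p$, where the $L_i$ act naturally on disjoint sets $\Pi_i$ of size $p$. For an odd prime $r \leq p$, an \textit{$r$-cycle} of $L$ is an element of order $r$ of some $L_i$ which induces an $r$-cycle on $\Pi_i$. A \textit{long element} is a product of $k$ $p$-cycles, one from each factor. For $\Delta \subseteq \Pi_i$, we let $L_\Delta$ be the subgroup generated by the $3$-cycles with support in $\Delta$. If $\abs{\Delta} \geq 8$, it is the pointwise stabilizer of $\Pi_i \setminus \Delta$ in $L_i$ and it is isomorphic to $\tilde{A}_{\abs{\Delta}}$.

We say that $L$ acts \textit{sparsely} on a set if two disjoint $3$-cycles never move the same point. We say that $L$ acts \textit{sparsely} on a group $V$ if $[V,c,c']=1$ for all disjoint $3$-cycles $c,c'$. The latter property passes to $L$-invariant sections of $V$. The simple factors of a direct product of non-abelian simple groups will be called its \textit{components}.

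\begin{lemma}
\label{lemma:sparse}
Let $L$ be a frame and let $\ell \neq p$ be a prime.
\begin{enumerate}[(a)]
\item If $L$ acts sparsely on a set, then every non-trivial orbit is isomorphic to some $\Pi_i$.
\item If $L$ acts sparsely on a direct product $V$ of non-abelian simple groups, then it acts sparsely on the set of components, and the stabilizer of a component centralizes it.
\item If $L$ acts sparsely on a finite $\F_\ell L$-module, then every composition factor is trivial or is the sum-zero submodule of some $\F_\ell\Pi_i$.
\item Let $W$ be a finite $\F_\ell L$-module with composition factors as in (c). Then $H^2(L,W)=0$. Moreover, let $z$ be a product of disjoint $r$-cycles, with $r \geq 11$, and let $E$ be the external direct product of the groups $L_\Delta$, where $\Delta$ runs over the supports of these cycles. Then $H^1(E,W)=0$ and $\ce{W}{z}=\ce{W}{E}$.
\end{enumerate}
\end{lemma}

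\begin{proof}
Let a point $\alpha$ be moved by a $3$-cycle $c$, say $c \in L_1$. Then the other factors fix $\alpha$. Say that $\Delta \subseteq \Pi_1$ \textit{supports} $\alpha$ if $\abs{\Delta} \leq 3$ and $L_{\Pi_1 \setminus \Delta}$ fixes $\alpha$. The support of $c$ has this property. So does the intersection of two sets $\Delta,\Delta'$ supporting $\alpha$, since $L_{\Pi_1 \setminus \Delta}$ and $L_{\Pi_1 \setminus \Delta'}$ generate $L_{\Pi_1 \setminus (\Delta \cap \Delta')}$. Hence $\alpha$ has a least support $\Delta \neq \emptyset$, and the least support of $\alpha g$ is $\Delta g$. If $\abs{\Delta} \geq 2$, there are two disjoint $3$-cycles which both move the set $\Delta$, and thus $\alpha$. So $\abs{\Delta}=1$, and (a) follows.

In (b), the normal subgroup $[V,c]$ contains every component not centralized by $c$. Hence each component $T$ is centralized by at least one of any two disjoint $3$-cycles, and the action on the components is sparse. If $L$ normalizes $T$, then every $L_i$ contains a $3$-cycle centralizing $T$, so $L$ centralizes $T$. Otherwise, by (a), the stabilizer of $T$ is the stabilizer of a point of some $\Pi_i$. It is generated by $3$-cycles, each of which is disjoint from a $3$-cycle moving $T$ and therefore centralizes $T$.

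For (c), let $W$ be a non-trivial composition factor, and take $0 \neq w \in [W,c]$ for a $3$-cycle $c$, say $c \in L_1$. Every $3$-cycle disjoint from $c$ fixes $w$. So, as before, the other factors fix $w$, and $w$ has a least support $\Delta \neq \emptyset$. Fix $i \in \Delta$. For $a \in \Pi_1 \setminus \Delta$, let $w_a$ be the image of $w$ under any element which sends $i$ to $a$ and fixes the other points of $\Delta$. The vectors $w_a$ are distinct, as their least supports are. If $a,b,j \notin \Delta$ are distinct, then $w_a-w_b \in [W,(a\,b\,j)]$ is supported by $\{a,b,j\}$ and, since $j$ is arbitrary, by $\{a,b\}$. Therefore, there is an $L$-equivariant map $(a,b) \mapsto u_{ab}$, from the pairs of distinct points of $\Pi_1$ to $W$, such that $u_{ab}=w_a-w_b$ for $a,b \notin \Delta$. By $3$-transitivity, the relations $u_{ba}=-u_{ab}$ and $u_{ab}+u_{bj}=u_{aj}$ hold for all distinct $a,b,j$. So $a-b \mapsto u_{ab}$ defines a non-zero homomorphism to $W$ from the sum-zero submodule of $\F_\ell\Pi_1$, which is irreducible because $\ell \neq p$.

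In (d), every composition factor is a direct summand of some $\F_\ell\Pi_i$. The point stabilizers in $L$ are perfect with trivial Schur multiplier, and those in $E$ are perfect. By Shapiro's lemma, $H^2(L,-)$ and $H^1(E,-)$ vanish on the composition factors, and hence on all the submodules of $W$. Also, $z$ and $E$ have the same orbits on $\Pi_i$, so they have the same fixed vectors on each composition factor $W_j$. Thus $\abs{\ce{W}{E}} = \prod_j \abs{\ce{W_j}{E}} = \prod_j \abs{\ce{W_j}{z}} \geq \abs{\ce{W}{z}}$, where the first equality holds by the vanishing of $H^1$.
\end{proof}

We call a finite group \textit{$p$-alternating} if all its composition factors of order divisible by $p$ are alternating groups. In such a group, a chief factor of order divisible by $p$ has the form $V=\prod_j \alt(\Omega_j)$. The group acts on the disjoint union $\Omega(V)$ of the sets $\Omega_j$, since $\op{Aut}(A_n)=S_n$ for $n \geq 7$.

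We also recall a standard fact. Let $V$ be a normal subgroup which is a direct product of non-abelian simple groups, and let $g$ be an element of the group. Choose a component $T$ in each orbit of $\gen{g}$. If the orbit has length $n$, the automorphism of $T$ induced by $g^n$ is a \textit{return map} of $g$. By multiplying $g$ by an element of $V$, we can change the return maps, independently, by arbitrary inner automorphisms. Two elements of $gV$ with the same return maps are $V$-conjugate.

\begin{lemma}
\label{lemma:lifting}
Let $H$ be a finite group.
\begin{enumerate}[(a)]
\item If $K \lhd H$ is $p$-alternating, then every element of order $p$ of $H/K$ lifts to an element of order $p$.
\item If $H$ is $p$-alternating, then it has a $p$-element whose centralizer is $p$-solvable.
\item Suppose that $H$ is a permutation group containing $\alt(\Delta)$ for every non-trivial cycle $\Delta$ of every element of order $p$ of $H$. Then these subgroups generate a normal subgroup $Y=\prod_j \alt(\Theta_j)$, with the sets $\Theta_j$ disjoint, and $H/Y$ is a $p'$-group.
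\end{enumerate}
\end{lemma}

\begin{proof}
In (a), we may assume by induction that $K$ is minimal normal. Take a lift $x$ which is a $p$-element. If $p \nmid \abs{K}$, we are done. Otherwise, the return maps of $x$ are even permutations, so we may make them trivial. Then $x^p \in K$ centralizes $K$, and $x^p=1$.

For (b), let $V$ be minimal normal and, by induction, let $u$ be a $p$-element such that $\ce{H/V}{uV}$ is $p$-solvable. We need $\ce{V}{u}$ to be $p$-solvable, so we may assume that $p$ divides $\abs{V}$. Using expansions in base $p$, we change $u$ within $uV$ so that each return map is a $p$-element with fewer than $p$ cycles of each length. The new $u$ is a $p$-element, since its images in $H/V$ and in $\op{Aut}(V)$ are. Now $\ce{V}{u}$ is isomorphic to the direct product of the centralizers of the return maps, and these are $p$-solvable.

In (c), the form of $Y$ is clear, because the alternating groups on two intersecting sets, of size at least $3$, generate the alternating group on their union. Since $Y$ contains all the elements of order $p$ of $H$, the last assertion follows from (a).
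\end{proof}

In a symmetric group, an element of order $p$ determines a product of copies of $A_p$, one for each of its cycles. We now describe the groups where something similar happens.

Let $H$ be $p$-alternating, let $L$ be a frame and let $\rho \colon L \to H$ be a homomorphism. An orbit on $\Omega(V)$ is \textit{inner} if it is non-trivial and contained in a single $\Omega_j$. We say that $\rho$ is \textit{natural} if the following conditions hold along a chief series of $H$.
\begin{enumerate}[(N1)]
\item $L$ acts sparsely on each chief factor of $p'$-order, and on the set $\Omega(V)$ for every other chief factor $V$.
\item Each $L_i$ has at most one inner orbit in all the sets $\Omega(V)$ taken together.
\end{enumerate}
By the Jordan--H\"older theorem, the choice of the series is irrelevant. In particular, $\rho$ remains natural in every quotient of $H$.

Let $\rho$ be natural and let $V$ be a minimal normal subgroup of $H$. We call $L_i$ an \textit{inner factor} if $\rho(L_i) \leq V$, and an \textit{outer factor} otherwise. We will often use the following observation.
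\begin{itemize}
\item[$(*)$] \textit{The product of the outer factors acts sparsely on the group $V$. If $L_i$ is an inner factor and $\rho(L_i) \neq 1$, then $p$ divides $\abs{V}$ and $\rho(L_i)=\alt(\Delta)$ for a subset $\Delta$ of size $p$ of some $\Omega_j$; moreover, the outer factors centralize $\alt(\Omega_j)$.}
\end{itemize}
This is clear if $p \nmid \abs{V}$. Otherwise, the description of $\rho(L_i)$ follows from (N2) and Lemma~\ref{lemma:sparse}(a). An outer factor maps non-trivially into some chief factor above $V$, and it has an inner orbit there. So it has none in $\Omega(V)$ and, by primitivity, each of its non-trivial orbits meets $p$ different sets $\Omega_j$. Hence the points moved by one of its $3$-cycles form a union of sets $\Omega_j$, and the rest follows from (N1).

\begin{lemma}
\label{lemma:unique}
Let $\rho \colon L \to H$ and $\rho' \colon L' \to H$ be natural, and let $11 \leq r \leq p$ be a prime. Let $z \in L$ and $z' \in L'$ be products of disjoint $r$-cycles such that $\rho(z)=\rho'(z')$. Then the non-trivial groups $\rho(L_\Delta)$, where $\Delta$ is the support of a cycle of $z$, are the same as the non-trivial groups $\rho'(L'_{\Delta'})$, where $\Delta'$ is the support of a cycle of $z'$.
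\end{lemma}

\begin{proof}
We argue by induction on $\abs{H}$. Let $V$ be minimal normal, and let $z_0$ and $z_0'$ be the products of the cycles of $z$ and $z'$ lying in inner factors. If $p \nmid \abs{V}$, their images are trivial. Otherwise, by $(*)$ and Lemma~\ref{lemma:sparse}(b), $\rho(z_0)$ lies in the product of the components normalized by $\rho(z)$, and it acts on this product as $\rho(z)$ does. Therefore $\rho(z_0)=\rho'(z_0')$, and the corresponding groups are, on both sides, the alternating groups on the cycles of this permutation. So we may assume that all the cycles lie in outer factors.

By induction, the two families of subgroups agree modulo $V$, and the members of each family remain distinct there, being non-abelian and commuting with each other. We identify each $L_\Delta$ with the corresponding $L'_{\Delta'}$, as universal central extensions of their common image in $H/V$. If $E$ is the external direct product of the $L_\Delta$, we obtain two homomorphisms $\phi,\phi' \colon E \to H$ which agree modulo $V$. As elements of $E$, $z$ and $z'$ have odd order and agree modulo a central $2$-subgroup. So they are equal, and $\phi(z)=\phi'(z)$.

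If $V$ is abelian, Lemma~\ref{lemma:sparse}(c,d) shows that $\phi'=\phi^v$ for some $v \in V$, and that $v \in \ce{V}{z}=\ce{V}{E}$. Hence $\phi=\phi'$. If $V$ is non-abelian, let $T$ be a component and let $a \in E$. Since $E$ and $z$ have the same orbits on the components, we have $a=bz^j$ with $b$ stabilizing $T$. By Lemma~\ref{lemma:sparse}(b), both $\phi(a)$ and $\phi'(a)$ act on $T$ as $\phi(z)^j$. So $\phi(a)$ and $\phi'(a)$ agree on $V$ and modulo $V$, and again $\phi=\phi'$.
\end{proof}

We say that a finite group $X$ is \textit{tame} at $p$ if it is $p$-alternating and every element $x$ of order $p$ is the image of a long element under some natural homomorphism $\rho \colon L \to X$. By Lemma~\ref{lemma:unique}, the non-trivial groups $\rho(L_i)$ depend only on $x$. We call them the \textit{atoms} of $x$, and we call their product $\mathcal{E}(x)$ the \textit{envelope} of $x$. Since $\mathcal{E}(x)=[\mathcal{E}(x),x]$, the envelope lies in every normal subgroup containing $x$. By Lemma~\ref{lemma:lifting}(a), the quotients of $X$ are tame, and their envelopes are images of envelopes of $X$. We will also need the following.
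\begin{itemize}
\item[$(**)$] \textit{Let $y$ be a $p'$-element centralizing $x$, and let $E$ be an atom of $x$, whose orbit under $y$ has length $n$. Then $y^n$ centralizes $E$. If $N/M$ is a chief factor with $E \leq N$ and $E \not\leq M$, then $E$ acts on $\Omega(N/M)$ as the alternating group on $p$ points, and these lie in $p$ different cycles of $y$.}
\end{itemize}
Indeed, $y^n$ induces on $E/\op{Z}(E) \cong A_p$ a $p'$-element of $S_p$ commuting with a $p$-cycle, and this is the identity. By $(*)$ in $X/M$, the group $E$ acts as $\alt(\Delta)$ with $\abs{\Delta}=p$. Then $y^n$ fixes $\Delta$ pointwise, and the sets $\Delta y^i$, for $0 \leq i<n$, are disjoint by (N1).

A subgroup of a tame group is \textit{closed} if it contains the envelope of each of its elements of order $p$.

\begin{lemma}
\label{lemma:closed}
Let $X$ be tame at $p$.
\begin{enumerate}[(a)]
\item A closed subgroup $H$ of $X$ is tame, with the same envelopes, and its image in any quotient of $X$ is closed.
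\item If $y \in X$ is a $p'$-element, then $\ce{X}{y}$ is $p$-alternating.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove by induction on $\abs{X}$ that $H$ is $p$-alternating, and that a natural $\rho \colon L \to X$ with image in $H$ is natural as a map to $H$. Together with Lemma~\ref{lemma:lifting}(a), this gives (a).

Let $V$ be minimal normal in $X$. If $p \nmid \abs{V}$, put $Y=1$. Otherwise, by $(*)$, Lemma~\ref{lemma:lifting}(c) applies to $H \cap V$ acting on $\Omega(V)$, and we let $Y \lhd H$ be the subgroup it provides. In both cases $H \cap V$ is $p$-alternating. So $HV/V$ is closed, by Lemma~\ref{lemma:lifting}(a), and the induction takes care of the chief factors of $H$ above $H \cap V$. On the $p'$-group $(H \cap V)/Y$ the outer factors act sparsely, by $(*)$, and the inner ones act trivially, since they map into $Y$. The sets attached to the chief factors of $H$ inside $Y$ are subsets of $\Omega(V)$, so (N1) holds. An inner orbit in these sets is also inner in $\Omega(V)$. So it belongs to an inner factor, which has no other non-trivial orbit, and (N2) holds.

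For (b), let $N/M$ be a chief factor of $X$ and assume that $\ce{M}{y}$ is $p$-alternating. We prove the same for $\ce{N}{y}$, and we may assume that $p$ divides $\abs{N/M}$. Let $J$ be the group induced by $\ce{N}{y}$ on the set of cycles of $y$ on $\Omega(N/M)$. The kernel is an extension of $\ce{M}{y}$ by an abelian $p'$-group. So any $\bar{x} \in J$ of order $p$ lifts to some $x \in \ce{N}{y}$ of order $p$, whose atoms lie in $N$. A non-trivial cycle of $\bar{x}$ consists of the $p$ cycles of $y$ attached to some atom $E$ as in $(**)$. The elements $aa^y\cdots a^{y^{n-1}}$, for $a \in E$, lie in $\ce{N}{y}$. They induce the alternating group on these $p$ cycles and they fix the others. By Lemma~\ref{lemma:lifting}(c), $J$ is $p$-alternating.
\end{proof}

Our next goal is to show that the groups of the Main Theorem are tame at all large primes. We say that $G$ has property $\Ee$ if every $g \in G$ is conjugate to $g^{m^e}$ for every $m$ coprime to $\abs{G}$, that is, if the exponent of $\op{Gal}(\Q(G)/\Q)$ divides $e$. This property passes to quotients. Notice that, if $n$ has $w$ prime divisors, the number of $e$th powers in $(\mathbb{Z}/n\mathbb{Z})^\times$ is at least $\varphi(n)/2e^w \geq c_e\sqrt{n}$, for some constant $c_e>0$.

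The following lemma is a crude version of the results of \cite{FS, Trefethen} on rational and cut groups.

\begin{lemma}
\label{lemma:simple}
If $G$ has property $\Ee$, then every non-abelian composition factor $S$ of $G$ is alternating or has order bounded in terms of $e$.
\end{lemma}

\begin{proof}
We may assume that $S$ is of Lie type over a field of order $Q$. Viewing $S$ as a component of a chief factor, we see that every $s \in S$ is $\op{Aut}(S)$-conjugate to at least $c_e\sqrt{o(s)}$ of its powers.

Suppose that $S$ is classical of dimension $n \geq 20$. The corresponding matrix group contains $\op{SL}_a(Q)$, for some $a \geq n/2-1$, acting naturally on a subspace. So it has an element of order $(Q^a-1)/(Q-1)$ with an eigenvalue of the same order, and its image $s \in S$ has order at least $Q^{a-1}/n$. By comparing eigenvalues up to central scalars, at most $n^2$ generators of $\gen{s}$ lie in one class of $S$. Since $\abs{\op{Out}(S)}=O(n\log Q)$, both $n$ and $Q$ are bounded.

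In the remaining cases the rank is bounded, and $S$ has a semisimple element $s$ of order at least $(Q-1)/2$. Conjugate elements of a maximal torus of the algebraic group are conjugate under the Weyl group, so boundedly many powers of $s$ lie in one class of $S$. Since $\abs{\op{Out}(S)}=O(\log Q)$, the number $Q$ is bounded.
\end{proof}

Abelian composition factors are traditionally studied by means of the eigenvector property; see \cite{Gow, Farias} for solvable groups and \cite{Thompson, GLX} for rational groups. We only need a rough statement about coprime actions.

\begin{lemma}
\label{lemma:eigenvector}
Let $H$ be a $p'$-group and let $W \neq 0$ be a finite $\F_pH$-module whose Brauer character $\beta$ is fixed by the $e$th power of every Galois automorphism. Suppose that $w$ and $\zeta w$ lie in the same orbit, for every $w \in W$ and every $e$th power $\zeta \in \F_p^\times$. Then $p$ is bounded in terms of $e$.
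\end{lemma}

\begin{proof}
Let $J$ be maximal among the stabilizers of non-zero vectors. Every non-zero $w \in \ce{W}{J}$ has stabilizer $J$, so an element sending $w$ to $\zeta w$ normalizes $J$. The Brauer character of $\no{H}{J}/J$ on $\ce{W}{J}$ is $hJ \mapsto \abs{J}^{-1}\sum_{j \in J}\beta(hj)$. Hence this pair satisfies the hypotheses, and we may assume that $H$ acts fixed-point-freely. The Sylow subgroups of $H$ are then cyclic or generalized quaternion.

Let $n=\dim W$. An element of prime power order $\ell^a$ has at least $\varphi(\ell^a)/2e \geq \ell^a/4e$ distinct eigenvalues, so $\ell^a \leq 4en$. It follows that $\abs{H} \leq 2\op{lcm}(1,\dots,4en) \leq 2 \cdot 4^{4en}$. Now let $\zeta$ generate the group of $e$th powers of $\F_p^\times$. If $p$ is large, then $\zeta^{m^e} \neq \zeta$ for some $m$ coprime to $o(\zeta)$. These two eigenvalues have the same multiplicity in every $h \in H$, so the $\zeta$-eigenspaces have dimension at most $n/2$. Since they cover $W$, we get $p^{n/2} \leq \abs{H}$, and this bounds $p$.
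\end{proof}

\begin{proposition}
\label{proposition:tame}
For every $e$ there exists $p_0 \geq 11$ such that every group with property $\Ee$ is tame at every prime $p \geq p_0$.
\end{proposition}

\begin{proof}
By Linnik's theorem, the least prime congruent to $1$ modulo $s$ is bounded by a fixed power of $s$. So we can choose four distinct primes $r_1,s_1,r_2,s_2$, depending only on $e$, such that $s_i>\max\{e,11\}$, $s_i \mid r_i-1$ and $r_is_i<2^{s_i-1}$. By Lemma~\ref{lemma:simple}, we can also require that $r_i \nmid \abs{\op{Out}(S)}$ for every non-abelian composition factor $S$ of a group with property $\Ee$. Let $p_0$ exceed $2r_1$, $2r_2$ and the bounds in Lemmas~\ref{lemma:simple} and~\ref{lemma:eigenvector}. Let $G \neq 1$ have property $\Ee$, let $p \geq p_0$ and let $V$ be minimal normal in $G$. By induction, $\bar{G}=G/V$ is tame.

\medskip
\textit{We claim that, if $\bar{\rho} \colon L \to \bar{G}$ is natural, then $L$ acts sparsely on $V$ when $V$ is abelian, and on the set of components of $V$ otherwise.}

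Let $(r,s)$ be one of our two pairs, with $rs$ coprime to $\abs{V}$ if $V$ is abelian. Two disjoint $3$-cycles lie in groups $L_{\Delta_1}$ and $L_{\Delta_2}$, for some disjoint sets $\Delta_i$ of size $r$, and these groups are generated by their $r$-cycles. We may assume that both $E_i=\bar{\rho}(L_{\Delta_i})$ are non-trivial. It is enough to show that, if $x_i \in E_i$ has order $r$, then $[V,x_1,x_2]=1$ in the abelian case, and no component is moved by both $x_1$ and $x_2$ in the other case.

Let $R=\gen{x_1} \times \gen{x_2}$, and let $m$ have order $s$ modulo $r$. Since $s \nmid e$, $m$ is an $e$th power modulo $r$. Suppose that $z \in R \setminus (\gen{x_1} \cup \gen{x_2})$ lifts to an $r$-element $\hat{z} \in G$ which commutes with an $r'$-element $v \in V$. Applying $\Ee$ to $\hat{z}v$, we find $t \in \ce{G}{v}$ with $z^t=z^m$. By Lemma~\ref{lemma:unique}, $t$ permutes $E_1$ and $E_2$. So $t^2$ normalizes both and raises every element of $R$ to the power $m^2$.

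Suppose that $V$ is non-abelian and that a component $T$ is moved by $x_1$ and $x_2$. The stabilizer of $T$ in $R$ lies in $\gen{z}$ for some $z \in R \setminus (\gen{x_1} \cup \gen{x_2})$, and $R/\gen{z}$ permutes regularly the $\gen{z}$-orbits contained in the $R$-orbit of $T$. Let $O$ and $Ox_1$ be two of them. Since $r \nmid \abs{\op{Out}(T)}$, there is an involution $v \in V$, non-trivial exactly on the components in $O \cup Ox_1$, whose $V$-class is $z$-invariant. Then $z$ lifts to an $r$-element of $\ce{G}{v}$, and we obtain $t$ as above. It permutes $O$ and $Ox_1$, so $t^2$ fixes both. This gives $Ox_1=Ox_1^{m^2}$, which is impossible since $m^2 \not\equiv 1 \pmod r$.

Suppose now that $V$ is abelian and $[V,x_1,x_2] \neq 1$. Let $F_i$ be the unique subgroup of order $rs$ of $\no{E_i}{\gen{x_i}}$, and let $F=F_1 \times F_2$. Let $W$ be an irreducible $F$-submodule of $[V,x_1,x_2]$ and let $K$ be the field $\op{End}_F(W)$. Both $x_i$ act fixed-point-freely on $W$. As $R$ is not cyclic, $W_0=\ce{W}{z} \neq 0$ for some $z \in R \setminus (\gen{x_1} \cup \gen{x_2})$. The elements of $F$ raising $R$ to the power $m^2$ form a coset $Rf_0$, and $R\gen{f_0}/\gen{z}$ is a Frobenius group of order $rs$ whose kernel acts fixed-point-freely on $W_0$. Hence $W_0$ is a free module, over $K$, for each Frobenius complement \cite[Theorem~15.16]{Isaacs}. In particular, $\abs{W_0} \geq 2^s$, and the elements of $Rf_0$ have altogether at most $rs$ eigenspaces in the $K$-space $W_0$, each of size $\abs{W_0}^{1/s}$.

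Given $0 \neq v \in W_0$, take $t$ as above. On $E_i$, the element $t^2$ acts as an element of $\op{AGL}_1(r) \leq S_r$ with multiplier of order $s$, that is, as an element of $F_i$. So $t^2$ acts on $F$ as some $f \in Rf_0$. Since $t^2$ fixes $v$, it stabilizes $W$, and $t^2f^{-1}$ acts on $W$ as an element of $K$. Thus $v$ is an eigenvector of $f$. It follows that $2^{s-1} \leq \abs{W_0}^{1-1/s} \leq rs$, against our choice. The claim is proved.

\medskip
\textit{Next, we claim that $V$ is not a $p$-group.}

Suppose it is, and fix a chief series of $\bar{G}$. To each $p'$-element $u \in \bar{G}$ we attach the list of the numbers of its cycles on the sets $\Omega(N/M)$, starting from the top of the series. Choose $u$ with $\ce{V}{u} \neq 0$ and, subject to this, with the lexicographically least list.

Suppose that $u$ centralizes an element $x$ of order $p$. Let $E$ be an atom of $x$ and let $c,c' \in E$ be the images of two disjoint $3$-cycles. By $(**)$, the $\gen{u}$-conjugates of $c$ and of $c'$ generate two elementary abelian $3$-groups $D$ and $D'$, and the first claim gives $[V,D] \leq \ce{V}{D'}$. The decomposition $V=\ce{V}{D} \oplus [V,D]$ is $u$-invariant. So, after possibly exchanging $c$ and $c'$, the element $u$ fixes a non-zero vector of $\ce{V}{D}$. Then $cu \in D\gen{u}$ is a $p'$-element with a non-zero fixed vector. Let $N/M$ be the factor of the series with $E \leq N$ and $E \not\leq M$. On the factors above it, $cu$ acts as $u$ does. On $\Omega(N/M)$, by $(**)$, the multiplication by $c$ merges three cycles of $u$ into one. This contradicts the choice of $u$.

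Hence $H=\ce{\bar{G}}{u}$ is a $p'$-group. Let $W=\ce{V}{u}$, and lift $u$ to a $p'$-element $\hat{u} \in G$. Applying $\Ee$ to the elements $\hat{u}w$, as in \cite[Lemma~2.2]{GLX}, we see that every $w \in W$ is $H$-conjugate to $\zeta w$ for each $e$th power $\zeta \in \F_p^\times$. If $\beta$ is the Brauer character of $\bar{G}$ on $V$, the one of $H$ on $W$ is $h \mapsto o(u)^{-1}\sum_{a \in \gen{u}}\beta(ah)$, and it is fixed by the $e$th powers of the Galois automorphisms because $\beta$ is. This contradicts Lemma~\ref{lemma:eigenvector}, and the second claim is proved.

\medskip
By this claim and Lemma~\ref{lemma:simple}, $G$ is $p$-alternating. Let $x \in G$ have order $p$, and let $\bar{\rho} \colon L \to \bar{G}$ be natural and send a long element $z$ to $xV$; we take $\bar{\rho}$ trivial if $x \in V$. If $V$ is abelian, then $H^2(L,V)=0$ by the first claim and Lemma~\ref{lemma:sparse}. So $\bar{\rho}$ lifts to a homomorphism $\rho \colon L \to G$, which is natural, and $\rho(z)$ is $V$-conjugate to $x$ by Sylow's theorem.

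Let $V$ be non-abelian, and let $\hat{L}$ be the extension of $V$ by $L$ obtained by pulling $G$ back along $\bar{\rho}$. By the first claim and Lemma~\ref{lemma:sparse}(a), the stabilizer in $L$ of a component $T$ is perfect. As $\op{Out}(T)$ is solvable, $\no{\hat{L}}{T}$ induces only inner automorphisms on $T$. Identify the components in each orbit by means of a transversal. Then every element of $\hat{L}$ acts on $V$ as a permutation of the coordinates times an inner automorphism, and the elements acting as pure permutations form a complement to $V$. This gives a lift $\rho \colon L \to G$ of $\bar{\rho}$, which is natural.

On the orbits of length $p$, the return maps of $x$ and $\rho(z)$ are trivial. So, after conjugating $\rho$ by an element of $V$, we have $x=\rho(z)v$, where $v$ lies in the product of the components centralized by $L$, and $v^p=1$. If $v \neq 1$, we add to $L$ one factor for each non-trivial cycle $\Delta$ of $v$ on $\Omega(V)$, and we map it onto $\alt(\Delta)$. The resulting homomorphism is natural and it sends a long element to $x$.
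\end{proof}

We now turn to characters. It is convenient to replace character triples with twisted group algebras $A=\bigoplus_{x \in X}\Qb u_x$. We write $\mathcal{U}$ for the group of non-zero homogeneous elements of $A$, we write $A_H$ for the part of $A$ lying over $H \leq X$, and $\irr(A)$ for the set of isomorphism classes of simple $A$-modules.

Let $K \lhd X$, let $\theta \in \irr(A_K)$ have stabilizer $X_\theta$, and let $\epsilon$ be a primitive idempotent of $A_K$ belonging to $\theta$. By Clifford theory, $A(\theta)=\epsilon A\epsilon$ is a twisted group algebra of $X_\theta/K$, and $M \mapsto M\epsilon$ is a bijection $\irr(A \mid \theta) \to \irr(A(\theta))$. We call $A(\theta)$ a \textit{reduction} of $A$. Reductions can be made in stages. Namely, if $K_0 \leq K$ is normal in $X$ and $\theta_0$, with idempotent $\epsilon_0$, lies under $\theta$, then we can take $\epsilon \in \epsilon_0A_K\epsilon_0$, and $A(\theta)$ is a reduction of $A(\theta_0)$ with respect to $K_{\theta_0}/K_0$.

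Let $\mathcal{G}=\op{Gal}(\Qb/\Q)$. For $\tau \in \mathcal{G}$, a \textit{$\tau$-automorphism} of $A$ is a $\tau$-semilinear ring automorphism $f$ preserving $\mathcal{U}$. It induces an automorphism of $X$ and, by transport of structure, a permutation $M \mapsto M^f$ of $\irr(A)$. Let $\mu$ be the group of roots of unity of $p'$-order. A \textit{$p'$-form} of $A$ is a subgroup $\Gamma \leq \mathcal{U}$ which maps onto $X$ and meets $\Qb^\times$ in $\mu$. If $\sigma \in \mathcal{G}$ fixes $\mu$ pointwise, there is a unique $\sigma$-automorphism $\sigma_\Gamma$ fixing $\Gamma$ pointwise. For $A=\Qb G$ and $\Gamma=\mu \times G$, it induces the usual map $\chi \mapsto \chi^\sigma$.

As in \cite[Lemma~2.4]{Grittini}, we pass through a $p'$-factor by normalizing determinants.

\begin{lemma}
\label{lemma:coprime}
Let $\Gamma$ be a $p'$-form of $A$, let $K \lhd X$ be a $p'$-group and let $\theta \in \irr(A_K)$. Then $A(\theta)$ has a $p'$-form $\Gamma'$ such that, for every $\sigma \in \mathcal{G}$ fixing $\mu$ pointwise, $\sigma_\Gamma$ preserves $\irr(A \mid \theta)$ and acts on it as $\sigma_{\Gamma'}$ acts on $\irr(A(\theta))$.
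\end{lemma}

\begin{proof}
Let $F=\Q(\mu)$. For a $p'$-subgroup $H$ of $X$, the $F$-span of $\Gamma \cap A_H$ is a quotient of the group algebra of a finite $p'$-group, so it is split semisimple. Hence we can take $\epsilon$ in the $F$-span of $\Gamma \cap A_K$. Then $\sigma_\Gamma$ restricts to $A(\theta)$, and it is enough to find a $p'$-form of $A(\theta)$ which it fixes pointwise.

Let $\eta$ be the central idempotent of $A_K$ belonging to $\theta$, so that $\eta A_K$ is a matrix algebra of some degree $n$ prime to $p$. For $g \in \Gamma$ lying over $X_\theta$, write $\eta g=P_ga_g$, where $P_g \in \eta A_K$ has determinant in $\mu$ and $a_g \in \eta A$ centralizes $A_K$. This is possible by the Skolem--Noether theorem, and the two factors are unique up to $\mu$. If $g$ lies over $K$, then $a_g$ is a scalar, which lies in $\mu$ as we see by taking determinants. Therefore, the elements $\epsilon a_g$ form a $p'$-form $\Gamma'$ of $A(\theta)$.

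Since $\sigma_\Gamma$ fixes $\eta g$, we have $\sigma_\Gamma(P_g)=\nu(g)P_g$, where $\nu$ is a homomorphism to the group of $n$th roots of unity. So $\nu$ is trivial on $p$-elements. If $g$ is a $p'$-element with image $x \in X$, then $\theta$ extends to $A_{K\gen{x}}$, and the extension is realized over $F$. It provides a choice of $P_g$ fixed by $\sigma_\Gamma$. As $\Gamma$ is a torsion group, we conclude that $\nu=1$, and $\sigma_\Gamma$ fixes every $\epsilon a_g$.
\end{proof}

For the non-abelian factors we use, again as in \cite{Grittini}, that extensions over a perfect group are unique; here we apply this to the universal cover. Let $K \lhd X$ be a direct product of copies of $A_m$, indexed by a set $\Sigma$, with $m \geq 11$, and let $\tilde{K}=\tilde{A}_m^{\Sigma}$. The map $\tilde{K} \to K$ has a unique lift $\iota \colon \tilde{K} \to \mathcal{U}$, and its image lies in every $p'$-form. We assume that $K$ is \textit{homogeneous}, meaning that $\iota$ sends the central involutions of all the factors to the same sign. This is automatic if $K$ is minimal normal. Let $\Lambda_0$ be the set of irreducible characters of $\tilde{A}_m$ with that central sign, so that $\irr(A_K)=\Lambda_0^\Sigma$.

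Let $\tilde{S}_m$ be Schur's double cover of $S_m$. We call its orbits on $\Lambda_0$ \textit{labels}, and a label is \textit{split} if it has two elements. For each label $\lambda$, fix a simple $\tilde{S}_m$-module $U_\lambda$ lying over it, and let $U$ be their direct sum. On restriction to $\tilde{A}_m$, the module $U$ contains each member of $\Lambda_0$ exactly once. So $U^{\otimes\Sigma}=\bigoplus_{c \in \Lambda_0^\Sigma}U_c$ is a module for $\tilde{W}=\tilde{S}_m \wr \sym(\Sigma)$, where $U_c$ is a $\tilde{K}$-module affording $c$.

Let $\hat{X}$ be the group of the pairs $(a,w) \in \mathcal{U} \times \tilde{W}$ such that $a$ and $w$ induce the same automorphism of $K$. By the uniqueness of $\iota$, the pairs $(\iota(y),y)$, for $y \in \tilde{K}$, form a normal subgroup. The quotient is a central extension of $\bar{X}=X/K$ by $\Qb^\times$, so it defines a twisted group algebra $B$ of $\bar{X}$. If $\Gamma$ is a $p'$-form of $A$, the pairs with $a \in \Gamma$ give a $p'$-form $\bar{\Gamma}$ of $B$. The group $\bar{X}$ maps to $\tilde{W}/\tilde{K}=C_2 \wr \sym(\Sigma)$, so it acts on $\Lambda_0^\Sigma$ and, by signed permutations, on the set $\pm\Sigma$.

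A \textit{bundle} is a finite-dimensional $B$-module $\xi=\bigoplus_{c \in \Lambda_0^\Sigma}\xi_c$ such that $\xi_cu_x=\xi_{cx}$ for all $x \in \bar{X}$. The group $\hat{X}$ acts on
$$\Phi(\xi)=\bigoplus_c U_c \otimes \xi_c,$$
and this action factors through $\mathcal{U}$, making $\Phi(\xi)$ an $A$-module. By the theorems of Clifford and Gallagher, $\Phi$ is an equivalence, with inverse $M \mapsto \bigoplus_c \op{Hom}_{\tilde{K}}(U_c,M)$. We use it to identify $\irr(A)$ with the set of isomorphism classes of simple bundles. The simple bundles with $\xi_c \neq 0$ correspond, by $\xi \mapsto \xi_c$, to the simple modules of $B_{\bar{X}_c}$. Moreover, the ideal of $A_{X_c}$ lying over $c$ is $\op{End}(U_c) \otimes B_{\bar{X}_c}$, so $B_{\bar{X}_c} \cong A(c)$ as twisted group algebras.

If $X$ is tame at $p$, we say that an $X$-set is \textit{plain} if every element of order $p$ has the same orbits on it as its envelope. The stabilizer of any subset of a plain set is closed.

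\begin{lemma}
\label{lemma:reduction}
Let $X$ be tame at $p$, let $K \lhd X$ and let $\theta \in \irr(A_K)$. Then $X_\theta/K$ is closed in $X/K$ and, in particular, it is tame. If $A$ has a $p'$-form, then so does $A(\theta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:closed}(a), and since reductions can be made in stages, we may assume that $K$ is minimal normal. The statement on $p'$-forms then follows from Lemma~\ref{lemma:coprime} or from the construction above. It remains to show that $X_\theta$ is closed. Let $x \in X_\theta$ have order $p$ and let $\rho \colon L \to X$ be natural and send a long element to $x$.

If $K$ is abelian, then $\irr(K)$ acts transitively on $\irr(A_K)$ by multiplication. So $\irr(A_K)$ is an affine space over a quotient $W$ of the dual module of $K$, and $L$ acts on it by affine maps. The modules in Lemma~\ref{lemma:sparse}(c) are self-dual, so part (d) of that lemma applies to $W$ with $r=p$. Since $H^1(L,W)=0$, the group $L$ has a fixed point. Since $\ce{W}{x}=\ce{W}{L}$, it fixes every fixed point of $x$.

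If $K$ is non-abelian, then $A_K$ is the tensor product of the algebras $A_T$ over the components $T$, and $\theta$ can be viewed as a subset of $\bigsqcup_T\irr(A_T)$. The inner factors act trivially on this set. The stabilizer of $T$ in the product of the outer factors centralizes $T$, by $(*)$ and Lemma~\ref{lemma:sparse}(b), and so it centralizes $A_T$, because $T$ is perfect. Hence every non-trivial orbit of $L$ on this set is isomorphic to some $\Pi_i$, and the set is plain.
\end{proof}

We return to a homogeneous $K=A_m^\Sigma$, and we describe the Galois action on bundles. We need the character values found by Frobenius and Schur (see \cite[Theorem~2.5.13]{JK} and \cite[Chapter~8]{HH}). If the central sign is $+$, the non-split labels have rational $U_\lambda$ and they will play no role. The other labels form the following \textit{families}, indexed by partitions $\lambda=(\lambda_1,\dots,\lambda_l)$ of $m$.
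\begin{enumerate}[(i)]
\item Sign $+$, split: the parts are odd and distinct, and $d_\lambda=(-1)^{(m-l)/2}\lambda_1\cdots\lambda_l$.
\item Sign $-$, split: the parts are distinct, $m-l$ is even, and $d_\lambda=(-1)^{(m-l)/2}\lambda_1\cdots\lambda_l$.
\item Sign $-$, non-split: the parts are distinct, $m-l$ is odd, and $d_\lambda=(-1)^{(m-l+1)/2}\lambda_1\cdots\lambda_l/2$.
\end{enumerate}
For a split label, the character of $U_\lambda$ is rational, and $\tau \in \mathcal{G}$ exchanges or fixes the two members of $\lambda$ according as it moves or fixes $\sqrt{d_\lambda}$. In case (iii), $\tau$ sends $U_\lambda$ to $U_\lambda \otimes \op{sgn}$ or to $U_\lambda$, by the same rule.

For $\lambda$ in a family, we define an operation $\omega_\lambda$ on bundles. If $\lambda$ is split, $\omega_\lambda$ changes the grading by exchanging the two members of $\lambda$ in every coordinate. If $\lambda$ is non-split, $\omega_\lambda$ multiplies the map $u_x \colon \xi_c \to \xi_{cx}$ by $\prod_{i\,:\,c_i \in \lambda}\op{sgn}_i(x)$, where $\op{sgn}_i(x)$ is the sign of the image of $+i \in \pm\Sigma$ under $x$. Moreover, once a member of each split label is chosen, the permutations of a family $\mathcal{F}$ act on $\Lambda_0$, commuting with $\tilde{S}_m$. So they act on bundles by changing the grading. In this way, $C_2 \wr \sym(\mathcal{F})$ acts on $\irr(A)$, with the base group generated by the $\omega_\lambda$, and the actions of different families commute.

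\begin{lemma}
\label{lemma:galois}
With the notation above, the following hold.
\begin{enumerate}[(a)]
\item Let $f$ be a $\tau$-automorphism of $A$ preserving $K$, and let $\omega_\tau$ be the product of the $\omega_\lambda$ such that $\tau$ moves $\sqrt{d_\lambda}$. Then $f$ acts on $\irr(A)$ as $\omega_\tau f_0$, where $f_0$ commutes with all the groups $C_2 \wr \sym(\mathcal{F})$. If $f=\sigma_\Gamma$, then $f_0$ transports a bundle along $\sigma_{\bar{\Gamma}}$ and keeps its grading.
\item Let $D$ be a positive integer. If $m$ is large enough in terms of $D$, then every family contains $D$ labels whose numbers $d_\lambda$ are positive and independent modulo squares, and $D$ labels whose numbers $d_\lambda$ are negative and independent modulo squares.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $w_f \in \tilde{W}$ inducing on $K$ the same automorphism as $f$, with $w_f=1$ if $f=\sigma_\Gamma$. By the uniqueness of $\iota$, the map $(a,w) \mapsto (f(a),w^{w_f})$ of $\hat{X}$ induces a $\tau$-automorphism of $B$. Let $f_0\xi$ be obtained by transporting $\xi$ along it and moving the summand of degree $c$ to degree $cw_f$. This commutes with our changes of grading, since they commute with $\tilde{W}$. It also commutes with $\omega_\lambda$, up to isomorphism, for $\lambda$ non-split. Indeed, the signs defining $\omega_\lambda$ form a $1$-cocycle of the whole group $\tilde{W}$, with values in the functions $\Lambda_0^\Sigma \to \{\pm 1\}$, and conjugation by $w_f$ changes it by a coboundary. Applying $w_f$ and $\tau$ to the first tensor factor, we see that $\Phi(\xi)^f$ is the module built from $f_0\xi$ with the Galois conjugate $U^\tau$ in place of $U$. By the description of $U^\tau$ given above, this is $\Phi(\omega_\tau f_0\xi)$.

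For (b), fix distinct odd primes $t_1,\dots,t_D$, and choose $l \in \{3,4,5,6\}$ so that $m-l$ has the residue modulo $4$ required by the family and by the sign. Modulo a power of an odd prime, every residue is a sum of two units. So, for each $j$, there are $l$ residues modulo $2t_1^2\cdots t_D^2$, with sum $m$ and all odd in case (i), whose product is divisible exactly once by $t_j$ and is prime to the other $t_i$. For large $m$, they are represented by distinct positive integers with sum $m$. The $D$ partitions obtained in this way are as required.
\end{proof}

The hypothesis of the Main Theorem will easily imply that the products $\omega_\lambda\omega_{\lambda'}$ act trivially. It is harder to show that each $\omega_\lambda$ does, because a character may involve all the labels of a family at once. To reduce the number of labels, we use two results on permutation groups. By \cite[Corollary~1.5]{Maroti}, a group of degree $n$ with no alternating composition factor of degree larger than $q \geq 4$ has order at most $(q!)^{(n-1)/(q-1)} \leq q^n$. By \cite[Theorem~1.2]{DHM}, the points of a transitive group $H$ of degree $n>1$ can be coloured with at most $48\abs{H}^{1/n}$ colours so that only the identity preserves the colouring. Working orbit by orbit, we see that $48q$ colours are enough for any $q$-solvable permutation group.

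\begin{lemma}
\label{lemma:single}
Let $11 \leq q \leq m$ be a prime, and suppose that $X$ is tame at $q$ and that $A$ has a $q'$-form. Let $\mathcal{F}$ be a family with at least $48q+2$ labels. If $\omega_\lambda\omega_{\lambda'}$ acts trivially on $\irr(A)$ for all $\lambda,\lambda' \in \mathcal{F}$, then so does every $\omega_\lambda$ with $\lambda \in \mathcal{F}$.
\end{lemma}

\begin{proof}
In this proof, the words tame, closed and plain refer to $q$. By $(*)$ and Lemma~\ref{lemma:sparse}(a,b), applied to the minimal normal subgroups of $X$ inside $K$, the set $\pm\Sigma$ is plain for $X$, and hence for $\bar{X}$.

Suppose that $\omega_\lambda$ moves a simple bundle $\xi$, and take $c$ with $\xi_c \neq 0$. Let $\Delta$ be the set of the coordinates of $c$ whose label is in $\mathcal{F}$. Let $\Lambda$ be the set of the tuples which agree with $c$ outside $\Delta$ and have labels in $\mathcal{F}$ on $\Delta$. The distinct translates of $\Lambda$ under $\bar{X}$ are disjoint. The stabilizer $X_1$ of $\Lambda$ is an intersection of stabilizers of subsets of $\pm\Sigma$, so it is closed. Induction identifies the simple bundles for $B_{X_1}$ over $\Lambda$ with the simple bundles whose support meets $\Lambda$.

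Let $X_0$ be the kernel of $X_1$ on $\pm\Delta$, and let $\epsilon$ be a primitive idempotent of $B_{X_0}$ with $\xi_c\epsilon \neq 0$. Since $X_0$ acts trivially on $\Lambda$, the multiplication by $\epsilon$ identifies the simple bundles over $\Lambda$ which it does not annihilate with the simple bundles for $\epsilon B_{X_1}\epsilon$. Both identifications commute with the operations $\omega_{\lambda'}$, for $\lambda' \in \mathcal{F}$. By Lemmas~\ref{lemma:closed}(a) and~\ref{lemma:reduction}, we have reached the following situation. A tame group $Y \leq C_2 \wr \sym(\Delta)$, for which $\pm\Delta$ is plain, has a twisted group algebra with a $q'$-form, and on its simple bundles over $\Lambda$ all the $\omega_\lambda\omega_{\lambda'}$ act trivially while $\omega_\lambda$ does not.

We now pass to traces. For $y \in Y$, define the linear character $\alpha_y$ of $\ce{Y}{y}$ by $u_gu_yu_g^{-1}=\alpha_y(g)u_y$. Let $\mathcal{C}_y$ be the space of the functions $\phi$, on the set $\Lambda^y$ of fixed points of $y$, such that $\phi(cg)=\alpha_y(g)\phi(c)$ for $g \in \ce{Y}{y}$. A bundle $\xi$ is determined by the functions $c \mapsto \op{tr}(u_y \mid \xi_c)$, for $y \in Y$. As $\xi$ varies, these functions span $\mathcal{C}_y$, because the irreducible characters of the twisted group algebra of each $Y_c$ span its space of trace functions. Our operations induce linear maps on the spaces $\mathcal{C}_y$, and one of them is trivial on the simple bundles if and only if it is trivial on every $\mathcal{C}_y$.

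A cycle of $y$ on $\Delta$ is \textit{positive} if its preimage in $\pm\Delta$ consists of two cycles, which we call its \textit{orientations}, and it is \textit{negative} otherwise. Let $S \subseteq \Delta$ be a union of cycles of $y$, and let $b$ be a colouring of the cycles of $y$ by labels in $\mathcal{F}$.

If $\mathcal{F}$ is split, we call $(y,S)$ \textit{admissible} when all the cycles of $y$ are positive; if they are not, $\Lambda^y$ is empty. An element of $\Lambda^y$ is a choice of a label and an orientation for each cycle. Fix reference orientations. Let $\phi_{b,S}$ vanish on the elements whose labels are not given by $b$, and let its value on the others be $(-1)^j$, where $j$ is the number of cycles in $S$ without the reference orientation. For $g$ in the stabilizer $\ce{Y}{y}_S$, let $\gamma_{y,S}(g)=(-1)^j$, where now $j$ is the number of cycles in $S$ whose reference orientation is not sent by $g$ to a reference orientation. This is a linear character, independent of our choices.

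If $\mathcal{F}$ is non-split, we call $(y,S)$ \textit{admissible} when $S$ is the union of the negative cycles. An element of $\Lambda^y$ is just a colouring. We let $\phi_{b,S}$ be the characteristic function of $b$, and we put $\gamma_{y,S}=1$.

In both cases, the $\phi_{b,S}$ with $(y,S)$ admissible form a basis of the functions on $\Lambda^y$. The group $\ce{Y}{y}$ permutes this basis up to signs, and the stabilizer of $(b,S)$ acts on $\phi_{b,S}$ by $\gamma_{y,S}$. Put $\delta_{y,S}=\alpha_y\gamma_{y,S}$. Then $\mathcal{C}_y$ has a basis indexed by the orbits of the pairs $(b,S)$ such that $\delta_{y,S}$ is trivial on the stabilizer of $(b,S)$. On the corresponding basis vector, $\omega_\lambda$ acts as $(-1)^j$, where $j$ is the number of cycles in $S$ of colour $\lambda$.

Let $D(y)$ be the kernel of $\ce{Y}{y}$ on the set of cycles of $y$. Call an admissible pair $(y,S)$ \textit{good} if $S \neq \emptyset$ and $\delta_{y,S}$ is trivial on $D(y)$. Since $\omega_\lambda$ acts non-trivially, a good pair exists.

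We compare an element $y$ with its $2$-part $y_2$; write $y=y_2y'$. Each cycle of $y$ splits into an odd number of cycles of $y_2$, all of the same sign as it. So, for a $y$-invariant $S$, the pair $(y,S)$ is admissible if and only if $(y_2,S)$ is, and in this case
\begin{equation}
\label{equation:delta}
\delta_{y,S}=\delta_{y_2,S}\,\alpha_{y'} \quad \text{on } \ce{Y}{y}_S,
\end{equation}
where $\delta_{y_2,S}$ has $2$-power order and the order of $\alpha_{y'}$ divides $o(y')$. On the preimage of each cycle, an element of $D(y)$ acts as a power of $y$, possibly followed by the change of all signs. As $Y$ is faithful, $D(y)$ is abelian, $D(y_2)$ is a $2$-group, and $\ce{D(y_2)}{y'}$ is the Sylow $2$-subgroup of $D(y)$.

Now let $(y,S)$ be good, and let $H=\ce{Y}{y_2}_S$. By \eqref{equation:delta}, the linear character $\delta_{y_2,S}$ of $H$ is trivial on $\ce{D(y_2)}{y'}$. It is also trivial on $[D(y_2),y']$, since $y' \in H$. By coprime action, it is trivial on $D(y_2)$. The stabilizer $Y_S$ is closed, so $H$ is $q$-alternating by Lemma~\ref{lemma:closed}. By Lemma~\ref{lemma:lifting}(b), there is a $q$-element $v \in H$ with $\ce{H}{v}$ $q$-solvable. We have $\alpha_v=1$, because the algebra has a $q'$-form. Let $z=y_2v$. By the previous paragraph, applied to $z$, the character $\delta_{z,S}$ has $2$-power order and it is trivial on the Sylow $2$-subgroup of the abelian group $D(z)$. Hence $(z,S)$ is good.

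Since $\ce{Y}{z}_S=\ce{H}{v}$ is $q$-solvable, there is a colouring of the cycles of $z$, whose stabilizer in this group is $D(z)$, which uses neither $\lambda$ nor some other label $\lambda' \in \mathcal{F}$. We change the colour of one cycle in $S$ to $\lambda$, and this does not enlarge the stabilizer. We obtain a basis vector of $\mathcal{C}_z$ on which $\omega_\lambda\omega_{\lambda'}$ acts as $-1$, a contradiction.
\end{proof}

Finally, we need a form of our hypothesis which survives reductions. Let $\kappa \in \mathcal{G}$ be the complex conjugation. We say that $A$ is \textit{$d$-controlled} if there are a subgroup $\mathcal{H} \leq \mathcal{G}$ and a $\tau$-automorphism $f_\tau$ of $A$ for each $\tau \in \mathcal{H}$, inducing an action of $\mathcal{H}$ on $\irr(A)$, such that one of the following holds.
\begin{enumerate}[(C1)]
\item $\abs{\mathcal{G}:\mathcal{H}} \leq 2d$ and the action is trivial.
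\item $\abs{\mathcal{G}:\mathcal{H}} \leq d$, $\kappa \in \mathcal{H}$, and the orbit of each $M \in \irr(A)$ is $\{M,M^\kappa\}$.
\end{enumerate}

\begin{proposition}
\label{proposition:unramified}
Given a positive integer $d$ and a prime $q \geq 11$, there exists $p_1 \geq q$ with the following property. Let $p \geq p_1$ be a prime, let $X$ be tame at $p$ and at $q$, and let $A$ be a $d$-controlled twisted group algebra of $X$ having a $q'$-form. Then $\sigma_\Gamma$ acts trivially on $\irr(A)$, for every $p'$-form $\Gamma$ of $A$ and every $\sigma \in \mathcal{G}$ fixing the roots of unity of $p'$-order.
\end{proposition}

\begin{proof}
Take $D \geq 48q+2$ with $2^{D-1}>2d$, and take $p_1 \geq q$ such that Lemma~\ref{lemma:galois}(b) holds for all $m \geq p_1$. We argue by induction on $\abs{X}$, the case $X=1$ being trivial. Let $K \neq 1$ be minimal among the normal subgroups of $X$ preserved by the $\tau$-automorphisms of $A$, for all $\tau \in \mathcal{G}$.

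We first check that the induction applies to $A(\theta)$, for every $\theta \in \irr(A_K)$. By Lemma~\ref{lemma:reduction}, we only have to show that $A(\theta)=\epsilon A\epsilon$ is $d$-controlled. The sets $\irr(A \mid \theta)$ form an $\mathcal{H}$-invariant partition of $\irr(A)$; let $\mathcal{H}'$ be the stabilizer of the given one. For $\tau \in \mathcal{H}'$, the primitive idempotent $f_\tau(\epsilon)$ belongs to an $X$-conjugate of $\theta$, so it is conjugate to $\epsilon$ by a unit of the form $u_xa$, with $a \in A_K$. Composing $f_\tau$ with this conjugation, we get a $\tau$-automorphism of $A(\theta)$, which acts on $\irr(A(\theta))$ as $f_\tau$ acts on $\irr(A \mid \theta)$. If $\mathcal{H}'=\mathcal{H}$, we are done. Otherwise (C2) holds, $\abs{\mathcal{H}:\mathcal{H}'}=2$ and $\kappa \notin \mathcal{H}'$. Then $\mathcal{H}'$ acts trivially on $\irr(A \mid \theta)$, and $A(\theta)$ satisfies (C1).

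If $K$ is a $p'$-group, the result now follows from Lemma~\ref{lemma:coprime}. Otherwise, by minimality, $K=A_m^\Sigma$ is homogeneous, with $m \geq p$. By Lemma~\ref{lemma:galois}(a), $\sigma_\Gamma$ acts as $\omega_\sigma f_0$. The permutation $f_0$ is trivial, by the induction applied to the algebras $B_{\bar{X}_c} \cong A(c)$ with the $p'$-forms given by $\bar{\Gamma}$. So, by Lemma~\ref{lemma:single}, it is enough to prove that $\omega_\lambda\omega_{\lambda'}$ acts trivially for any two labels of a family $\mathcal{F}$.

We identify the elements of $\mathcal{H}$ with the permutations they induce, and we write all the permutations of $\irr(A)$ on the left. Choose a sign, and take $D$ labels of $\mathcal{F}$ of that sign as in Lemma~\ref{lemma:galois}(b). The numbers $\sqrt{d_ad_b}$, for $a,b$ among them, generate a field of degree $2^{D-1}>\abs{\mathcal{G}:\mathcal{H}}$. Hence, for some such $a$ and $b$, some $\tau \in \mathcal{H}$ moves exactly one of $\sqrt{d_a}$ and $\sqrt{d_b}$. If $t \in \sym(\mathcal{F})$ is the transposition of $a$ and $b$, then Lemma~\ref{lemma:galois}(a) gives
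$$t\tau t\tau^{-1}=\omega_a\omega_b.$$
In case (C1), it follows that $\omega_a\omega_b$ acts trivially, and we conclude by conjugating with $\sym(\mathcal{F})$.

In case (C2), $t$ commutes with $\kappa$, because $d_a$ and $d_b$ have the same sign. So $t$ permutes the sets $\{M,\kappa M\}$, and $\omega_a\omega_b$ preserves each of them. Let $J=\{\lambda \in \mathcal{F} : d_\lambda<0\}$ and, for $I \subseteq \mathcal{F}$, let $\omega_I=\prod_{\lambda \in I}\omega_\lambda$. By Lemma~\ref{lemma:galois}(a), $\kappa=\kappa_1\omega_J$, where $\kappa_1$ commutes with $C_2 \wr \sym(\mathcal{F})$. We use both choices of the sign and we conjugate with $\sym(\mathcal{F})$. This gives
$$\omega_\lambda\omega_{\lambda'}M \in \{M,\ \kappa_1\omega_IM\}$$
for all $M$, all distinct $\lambda,\lambda' \in \mathcal{F}$, and every $I \subseteq \mathcal{F}$ of size $\abs{J}$ containing both or neither of $\lambda$ and $\lambda'$.

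Suppose that $\omega_\lambda\omega_{\lambda'}M \neq M$. Then $\omega_IM$ is the same for all these sets $I$. Since $J$ and its complement have at least three elements each, we can choose three further labels $i,j,k$ and a set $I_0$ of size $\abs{J}-2$ avoiding $\lambda,\lambda',i,j,k$. Comparing $I_0 \cup \{i,j\}$ with $I_0 \cup \{i,k\}$, we get $\omega_j\omega_kM=M$. Comparing $I_0 \cup \{j,k\}$ with $I_0 \cup \{\lambda,\lambda'\}$, we get $\omega_\lambda\omega_{\lambda'}M=M$, a contradiction.
\end{proof}

It only remains to put the pieces together.

\begin{proof}[Proof of the Main Theorem]
Let $d=\abs{\Qre(G):\Q}$ and $\mathcal{H}=\op{Gal}(\Qb/\Qre(G))$. Then $\kappa \in \mathcal{H}$. For $\chi \in \irr(G)$, every $\tau \in \mathcal{H}$ fixes $\chi+\bar{\chi}$, so $\chi^\tau \in \{\chi,\bar{\chi}\}$. Hence the group algebra $\Qb G$ is $d$-controlled, with $f_\tau$ acting on the coefficients. Moreover, $\mathcal{H}$ is normal of index $d$ in $\mathcal{G}$, so the $2d$th power of any element of $\mathcal{G}$ fixes every $\chi$. Thus $G$ has property $\Ee$ for $e=2d$.

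Let $p_0$ be given by Proposition~\ref{proposition:tame}, let $q$ be the least prime with $q \geq p_0$, and let $p_1$ be given by Proposition~\ref{proposition:unramified}. These numbers depend only on $d$. If $p \geq p_1$ is a prime, then $G$ is tame at $p$ and at $q$, and $\Qb G$ has an obvious $p'$-form and an obvious $q'$-form. By Proposition~\ref{proposition:unramified}, every irreducible character of $G$ is fixed by all the Galois automorphisms which fix the roots of unity of $p'$-order. It follows that $\Q(G)$ lies in the $n$th cyclotomic field, for some $n$ whose prime divisors are all smaller than $p_1$.

The group $(\mathbb{Z}/n\mathbb{Z})^\times$ is then generated by at most $p_1$ elements, and its quotient $\op{Gal}(\Q(G)/\Q)$ has exponent dividing $2d$. Therefore $\abs{\Q(G):\Q} \leq (2d)^{p_1}$. If $G$ is cut, then $d=1$, so $p_1$ is an absolute constant and $\Q(G)$ is contained in the field generated by $\sqrt{-1}$ and by the square roots of the primes smaller than $p_1$.
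\end{proof}

\begin{thebibliography}{99}

\bibitem{Bachle} A. B\"achle, \textit{3 questions on cut groups}, arXiv:2001.02637.

\bibitem{BCJM} A. B\"achle, M. Caicedo, E. Jespers and S. Maheshwary, \textit{Global and local properties of finite groups with only finitely many central units in their integral group ring}, arXiv:1808.03546.

\bibitem{DHM} H. Duyan, Z. Halasi and A. Mar\'oti, \textit{A proof of Pyber's base size conjecture}, Adv. Math. 331 (2018), 720--747.

\bibitem{Farias} E. Farias e Soares, \textit{Big primes and character values for solvable groups}, J. Algebra 100 (1986), 305--324.

\bibitem{FS} W. Feit and G. M. Seitz, \textit{On finite rational groups and related topics}, Illinois J. Math. 33 (1989), 103--131.

\bibitem{Gow} R. Gow, \textit{Groups whose characters are rational-valued}, J. Algebra 40 (1976), 280--299.

\bibitem{Grittini} N. Grittini, \textit{Odd degree rational characters and the order of rational elements in finite groups}, arXiv:2307.08534.

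\bibitem{GLX} J. Guo, Y. Liu and H. Xiong, \textit{Abelian composition factors of finite rational groups}, arXiv:2610.09368.

\bibitem{HH} P. N. Hoffman and J. F. Humphreys, \textit{Projective Representations of the Symmetric Groups}, Clarendon Press, Oxford, 1992.

\bibitem{Isaacs} I. M. Isaacs, \textit{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{JK} G. James and A. Kerber, \textit{The Representation Theory of the Symmetric Group}, Addison-Wesley, Reading, 1981.

\bibitem{Maroti} A. Mar\'oti, \textit{On the orders of primitive groups}, J. Algebra 258 (2002), 631--640.

\bibitem{Moreto} A. Moret\'o, \textit{Field of values of cut groups and $k$-rational groups}, J. Algebra 591 (2022), 111--116.

\bibitem{NT} G. Navarro and P. H. Tiep, \textit{Rational irreducible characters and rational conjugacy classes in finite groups}, Trans. Amer. Math. Soc. 360 (2008), 2443--2465.

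\bibitem{RT} G. R. Robinson and J. G. Thompson, \textit{Sums of squares and the fields $\Q_{A_n}$}, J. Algebra 174 (1995), 225--228.

\bibitem{Tent} J. F. Tent, \textit{Quadratic rational solvable groups}, J. Algebra 363 (2012), 73--82.

\bibitem{Thompson} J. G. Thompson, \textit{Composition factors of rational finite groups}, J. Algebra 319 (2008), 558--594.

\bibitem{Trefethen} S. Trefethen, \textit{Non-abelian composition factors of finite groups with the CUT-property}, J. Algebra 522 (2019), 236--242.

\end{thebibliography}

\end{document}
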